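\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\II}{\mathrm{II}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title{On the Complex Projective Manifolds of Least Total Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Total Curvature, Chern-Lashof Theorems, Tight and Taut Submanifolds, Complex Projective Manifolds, Polar Degrees}
\subjclass[2020]{Primary 53C42, 53C55; Secondary 53C65, 14N05}

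\begin{abstract}
We find all complex projective manifolds whose total absolute curvature is as small as their topology allows. They form seven families of Hermitian symmetric spaces. We then prove a gap theorem: for given dimension and Betti numbers, a manifold which comes close enough to the topological bound is projectively equivalent to one of these. We also show that total curvature is comparable to the sum of the polar degrees, so that a bound on it leaves finitely many deformation types in each dimension.
\end{abstract}

\maketitle

\section{Introduction}

This paper classifies the equality cases of the Chern-Lashof inequality for complex projective manifolds, and shows that no other manifold can approach equality. Let $M$ be a compact connected complex manifold of dimension $m\geq1$, holomorphically immersed in $\C P^N$. Let $\T(M)$ be its total absolute curvature in the sense of Hoisington \cite{Ho}, recalled in (\ref{def}) below. For a field $\F$, let $b_\F(M)$ be the sum of the Betti numbers over $\F$ of the affine manifold $M\setminus H$, where $H$ is a general hyperplane.

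We call $M$ \emph{standard} if it is unitarily congruent to one of the following homogeneous K\"ahler submanifolds of a linear subspace of $\C P^N$:

\begin{center}
\begin{tabular}{clc}
 & $M$ & $\T(M)$\\ \hline
(1) & a linear subspace $\C P^m$ & $2$\\
(2) & the quadric $z_0^2+\dots+z_{m+1}^2=0$ & $4$\\
(3) & the quadratic Veronese embedding of $\C P^m$, $m\geq2$ & $2(m+1)$\\
(4) & the Segre embedding of $\C P^a\times\C P^b$, $1\leq a\leq b$, $b\geq2$ & $2(a+1)$\\
(5) & the Pl\"ucker embedding of $Gr(2,\C^n)$, $n\geq5$ & $2\lfloor n/2\rfloor$\\
(6) & the spinor variety $SO(10)/U(5)\subset\C P^{15}$ & $4$\\
(7) & the Cartan variety $E_6/(Spin(10)\cdot U(1))\subset\C P^{26}$ & $6$
\end{tabular}
\end{center}

\begin{theorem}\label{main}
Let $M$ be as above and let $\F$ be a field.
\begin{itemize}
\item[\textbf{A.}] $\T(M)\geq2b_\F(M)$. Equality holds if and only if $M$ is standard and, in case (3), $\F$ has characteristic $2$.
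\item[\textbf{B.}] For every $B$ there is an $\epsilon=\epsilon(m,B,\F)>0$ with the following property. If $b_\F(M)\leq B$ and $\T(M)<2b_\F(M)+\epsilon$, then $M$ is embedded and is projectively equivalent to a standard manifold.
\end{itemize}
\end{theorem}

There is no hypothesis on the codimension, the degree or the symmetry of $M$.

Hoisington's basic inequality \cite[Proposition 3.6]{Ho} is
\begin{equation}\label{hois}
\beta_{m-1}+2\beta_m+\beta_{m+1}\leq\T(M),
\end{equation}
where the $\beta_i$ are the real Betti numbers of $M$. It is the inequality of Chern and Lashof \cite{CL} for the pre-image $\widetilde M\subset S^{2N+1}$ of $M$ under the Hopf fibration. He asked for a characterization of equality in (\ref{hois}), and for the values which $\T$ takes on the immersions of a fixed manifold. The inequality in Theorem \ref{main} is at least as strong as (\ref{hois}). It gives a complete answer to the first question and a partial answer to the second:

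\begin{corollary}\label{cor}
\hfill
\begin{itemize}
\item[\textbf{A.}] Equality holds in (\ref{hois}) if and only if $M$ is standard and is neither an odd-dimensional quadric nor a Veronese manifold.
\item[\textbf{B.}] $\widetilde M$ is tight (equivalently, taut) over some field if and only if $M$ is standard.
\item[\textbf{C.}] If $M$ is not biholomorphic to a standard manifold, there is an $\epsilon(M)>0$ such that $\T(M)\geq\beta_{m-1}+2\beta_m+\beta_{m+1}+\epsilon(M)$ for every holomorphic immersion of $M$ into every projective space.
\end{itemize}
\end{corollary}

Part C has no counterpart for real submanifolds. There the infimum of the total curvature is the least number of critical points of a Morse function \cite{Ku}, so the Chern-Lashof bound can be approached on every manifold which has a perfect Morse function.

The gap theorem requires control of the degree by the total curvature. Let $\delta_0=\deg M,\delta_1,\dots,\delta_m$ be the polar degrees of $M$, defined in Section \ref{polar}, and let $\Delta(M)$ be their sum. For embedded $M$ this is the generic Euclidean distance degree \cite{DHOST}.

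\begin{theorem}\label{degree}
\hfill
\begin{itemize}
\item[\textbf{A.}] $\deg M\leq2^m\,\T(M)$, and $\ 2\cdot3^{-(m+1)}\Delta(M)\leq\T(M)\leq2\Delta(M)$.
\item[\textbf{B.}] For given $m$ and $T$, the manifolds with $\T(M)\leq T$ belong to finitely many deformation types.
\item[\textbf{C.}] If $M$ is embedded, the supremum of $\T(gM)$ over $g\in GL_{N+1}(\C)$ is $2\Delta(M)$.
\end{itemize}
\end{theorem}

The bases $2$ and $3$ cannot be lowered, since the Veronese manifold has degree $2^m$, $\Delta=(3^{m+1}-1)/2$ and $\T=2(m+1)$.

Here is the idea of the proof of Theorem \ref{main}. Go to a point and direction where the normal curvature of $M$ takes its largest value $\kappa$, and consider the distance functions from the two focal points on opposite sides of $M$. Their fourth-order terms in this direction add up to a positive multiple of $\kappa^2-1$. If either term is positive, a linking argument shows that all distance functions in some open set have superfluous critical points. Equality therefore forces $\kappa\leq1$, and a pinching theorem of Ros identifies $M$. For Part B we must show that a sequence approaching equality cannot degenerate. By repeated blowing up, any singularity of the limit can be reduced to a cone over a manifold which itself attains equality, and so is standard. Such a cone either has no smoothing, or has a vanishing cycle which creates superfluous critical points.

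Section \ref{background} reviews earlier work and proves the inequality. Section \ref{tight} treats the equality case. Section \ref{polar} proves Theorem \ref{degree} and gives an intrinsic formula for $\T(M)$. Section \ref{gap} proves the gap theorem, and Section \ref{hyp} discusses hypersurfaces.

Throughout, $\C P^N$ has holomorphic sectional curvature $4$, and $V=\C^{N+1}$. Neither $\T$ nor $b_\F$ changes when the ambient space is enlarged, so we take $N>m$. We write $L$ for the pull-back of $\mathcal O(1)$ to $M$ and $\deg M=L^m$. The intersection of an immersed manifold with a set means the pre-image of that set. Homology has coefficients in $\F$ unless we say otherwise.

\section{The Chern-Lashof Inequality and Distance Functions}\label{background}

An immersion attaining equality in the Chern-Lashof inequality is called tight. For submanifolds of spheres this is the same as being taut; see \cite{Ku,CR}. The standard manifolds are the complete K\"ahler submanifolds of $\C P^N$ with parallel second fundamental form, classified by Nakagawa and Takagi \cite{NT}. Their Hopf pre-images are orbits of isotropy representations of Hermitian symmetric spaces \cite{CD}, so their tautness is a known consequence of the work of Bott and Samelson \cite{BS}. What is new in Theorem \ref{main}.A is that there are no other examples.

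Two earlier results point in this direction. Cecil \cite{Ce} characterized linear spaces and standard quadrics by the indices of the critical points of distance functions. Hoisington \cite{Ho} proved that $\T(M)<4$ only for linear spaces. We will rely on the following theorem.

\begin{theorem}[Ros \cite{Ros}, with \cite{NT}]\label{ros}
A compact connected K\"ahler submanifold immersed in $\C P^N$ whose holomorphic sectional curvature is everywhere at least $2$ is standard.
\end{theorem}

By the Gauss equation, the holomorphic sectional curvature of a unit vector $X$ is $4-2|\II(X,X)|^2$, where $\II$ is the second fundamental form. The hypothesis of Theorem \ref{ros} is therefore that $|\II(X,X)|\leq1$.

The principal curvatures of a unit normal vector have the form $\pm\kappa_1,\dots,\pm\kappa_m$. The total absolute curvature is the following integral over the unit normal bundle:
\begin{equation}\label{def}
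\T(M)=\frac{2\,N!}{\pi^N}\int_{\nu^1M}\int_0^{\pi/2}\Big|\prod_{i=1}^m(\cos^2r-\kappa_i^2\sin^2r)\Big|\cos r\,\sin^{2N-2m-1}r\;dr\,dVol.
\end{equation}
For $q\in V\setminus0$, put
\[
U_q=M\setminus q^\perp,\qquad g_q([x])=-\log\frac{|\langle x,q\rangle|^2}{|x|^2}.
\]
This is an increasing function of the distance to $[q]$, and it is proper and bounded below on $U_q$. Its critical points correspond to the normal geodesics of length less than $\pi/2$ ending at $[q]$. For almost every $q$, the hyperplane $q^\perp$ is transverse to $M$ and $g_q$ is a Morse function with a finite number $n(q)$ of critical points. We call such $q$ \emph{general}. By \cite[Proposition 1.2]{Ho},
\begin{equation}\label{avg}
\T(M)=2\,\E\,n(q),
\end{equation}
where $\E$ is the average over $[q]\in\C P^N$.

The Morse inequalities give $n(q)\geq b_\F(M)$ for general $q$. We call a general $q$ \emph{perfect} if $n(q)=b_\F(M)$. This holds exactly when the homology of each sublevel set of $g_q$ injects into that of every larger one, and hence into $H_*(U_q)$. Since $U_q$ is connected, the nonempty sublevel sets are then connected.

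\begin{proposition}\label{ineq}
$\T(M)\geq2b_\F(M)\geq\dim H_*(\widetilde M)$. The proportion of points $[q]$ which are not perfect is at most $\frac12\T(M)-b_\F(M)$, and $\T(M)=2b_\F(M)$ if and only if almost every $q$ is perfect.
\end{proposition}

\begin{proof}
Everything except the second inequality follows from (\ref{avg}). For general $q$, zero is a regular value of $\re\langle x,q\rangle$ on $\widetilde M$. It divides $\widetilde M$ into two compact orientable manifolds with boundary, $\widetilde M_+$ and $\widetilde M_-$. The interior of each is the product of $U_q$ with an interval. By excision and Lefschetz duality, $\dim H_*(\widetilde M,\widetilde M_+)=\dim H_*(\widetilde M_-)$. Now use the exact sequence of the pair $(\widetilde M,\widetilde M_+)$.
\end{proof}

We also recall from \cite[Sections 2 and 3]{Ho} that $\T(M)$ is the Chern-Lashof total curvature of $\widetilde M\subset\R^{2N+2}$, and that the left side of (\ref{hois}) is $\dim H_*(\widetilde M;\R)$.

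\section{The Classification of Tight Complex Projective Manifolds}\label{tight}

The next proposition is the main step. Working at a maximum of the normal curvature is an idea of Ros \cite{Ros2}. The linking argument is modeled on Ozawa's proof \cite{Oz} that distance functions on taut submanifolds are Morse-Bott functions.

\begin{proposition}\label{key}
Let $\kappa$ be the maximum of $|\II(X,X)|$ over the unit tangent vectors of $M$. If $\kappa>1$, there is a nonempty open set of points $q$ none of which is perfect.
\end{proposition}

\begin{proof}
Let the maximum be attained at $e\in T_pM$, and write $\II(e,e)=\kappa\xi$ with $|\xi|=1$. After a unitary transformation, a neighborhood of $p$ in $M$ is parametrized by
\[
z\mapsto[1:z:w(z)],\qquad z\in\C^m,\quad w(z)\in\C^{N-m}.
\]
Here $w=w_2+w_3+\cdots$ is holomorphic, $w_i$ is homogeneous of degree $i$, and $w_2(z)=\frac12\II(z,z)$. Put
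\[
u(z)=\kappa^{-1}\langle w(z),\xi\rangle=u_2+u_3+u_4+\cdots.
\]
Then $|u_2(z)|\leq\frac12|z|^2$ and $u_2(e)=\frac12$. Replacing $e$ by $ie$ replaces $\xi$ by $-\xi$ and $u$ by $-u$, so it changes the sign of $u_4(e)$. We may therefore assume that
\begin{equation}\label{sign}
\re u_4(e)\leq0.
\end{equation}

\emph{Step 1: the cubic term.} In the affine chart, the Fubini-Study metric is Euclidean up to $O(|z|^2)$, and its Christoffel term $\Gamma(X,X)$ is a complex multiple of $X$. The tangent space of $M$ at $z$ makes an angle $O(|z|)$ with $\C^m$. Hence $X=(e,Dw(z)e)$ has length $1+O(|z|^2)$, and
\[
|\II(X,X)|^2=|D^2w(z)(e,e)|^2+O(|z|^2)=\kappa^2+2\kappa^2\re D^3u(0)(e,e,z)+O(|z|^2).
\]
Since $\kappa$ is the maximum, the linear term vanishes. Thus the differential of $u_3$ vanishes at $e$, and in particular $u_3(e)=0$.

\emph{Step 2: the quartic term.} For real $\sigma$, let $q_\sigma=(1,0,\sigma\xi/\kappa)$ and
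\[
G_\sigma(z)=g_{q_\sigma}=\log(1+|z|^2+|w|^2)-2\re\log(1+\sigma u).
\]
The Taylor expansion of $G_1$ is
\[
G_1=Q-2\re u_3+\big(|w_2|^2-\tfrac12|z|^4+\re u_2^2-2\re u_4\big)+O(|z|^5),\qquad Q=|z|^2-2\re u_2.
\]
The real quadratic form $Q$ is nonnegative. Its null space $E$ contains $e$. Let $k=\dim_\R E$, and let $E'$ be the real orthogonal complement of $E$, on which $Q$ is positive definite. By (\ref{sign}), the value of the quartic term at $e$ is
\[
a=\frac{\kappa^2-1}4-2\re u_4(e)>0.
\]
For $s\in\R$ and $v\in E'$, Step 1 gives
\[
G_1(se+v)=Q(v)+as^4+O\big(|s||v|^2+|v|^3+|s|^3|v|+|s|^5\big).
\]
So there are $c,\delta>0$ such that
\begin{equation}\label{pos}
G_1(se+v)\geq c(|v|^2+s^4)\quad\text{whenever }|se+v|\leq\delta.
\end{equation}

\emph{Step 3: linking.} Consider the half-ball
\[
D=\{se+v:\ s\geq0,\ v\in E',\ |se+v|\leq\delta\},
\]
of real dimension $2m-k+1$. On its boundary either $s=0$ or $|z|=\delta$, so (\ref{pos}) bounds $G_1$ below by a positive multiple of $|z|^2$ there. Since $|G_\sigma-G_1|\leq C|\sigma-1||z|^2$, we can fix $\sigma>1$ so that $G_\sigma\geq0$ on $\partial D$.

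The quadratic part of $G_\sigma$ is $\sigma Q-(\sigma-1)|z|^2$, which is negative definite on $E$. Therefore $G_\sigma<0$ on the sphere $\Sigma=\{z\in E:|z|=\rho\}$ for some small $\rho<\delta$. This $(k-1)$-sphere meets $D$ transversely in the single point $\rho e$.

For every $q$ close to $q_\sigma$ there is a level $\ell$ with $g_q<\ell$ on $\Sigma$ and $g_q>\ell$ on $\partial D$. Then $D\cap\{g_q<\ell\}$ is a properly embedded, cooriented submanifold without boundary of $\{g_q<\ell\}$. Its intersection number with $\Sigma$ is $\pm1$, so $[\Sigma]\neq0$ in $H_{k-1}(\{g_q<\ell\})$ over every field. But $\Sigma$ bounds a ball in $E$ which lies in $U_q$. Hence $q$ is not perfect.
\end{proof}

\begin{proof}[Proof of Part A of Theorem \ref{main}]
The inequality is in Proposition \ref{ineq}. If equality holds, then $\kappa\leq1$ by Propositions \ref{ineq} and \ref{key}, so $M$ is standard by Theorem \ref{ros}.

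Conversely, let $M$ be standard, and take $V$ to be the span of its cone. The cone is the set of rank one elements of a simple positive Hermitian Jordan triple system $V$; see \cite{Lo,CD}. In cases (1), (3), (4) and (5) these are the usual spaces of matrices. The rank $r$ of $V$ is half the number in the last column of the table.

At a minimal tripotent $e$, the normal space of the cone is the Peirce space $V_0(e)$. So $[e]$ is a critical point of $g_q$ exactly when $q=\lambda e+q_0$ with $\lambda\neq0$ and $q_0\in V_0(e)$. By the spectral theorem, almost every $q$ can be written uniquely as $\sum_{i=1}^r\lambda_ie_i$, with orthogonal minimal tripotents $e_i$ and $\lambda_1>\dots>\lambda_r>0$. The critical points are therefore the $r$ points $[e_i]$, and $\T(M)=2r$.

The odd Betti numbers of $M$ vanish, so the left side of (\ref{hois}) is twice the largest Betti number of $M$. Counting Schubert cells, the largest Betti number is $1$ in cases (1) and (3) and for odd-dimensional quadrics. It is $2$ for even-dimensional quadrics, and it is $a+1$, $\lfloor n/2\rfloor$, $2$ and $3$ in cases (4)--(7). So (\ref{hois}) is an equality except for odd-dimensional quadrics and Veronese manifolds. Apart from those two cases, Proposition \ref{ineq} and $b_\F\geq b_\R$ give $\T(M)=2b_\F(M)$ for every $\F$.

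For a quadric, $M\setminus H\simeq S^m$, so $b_\F=2=r$. For a Veronese manifold, $M\setminus H\simeq\R P^m$, so $b_\F=m+1=r$ exactly when $\F$ has characteristic $2$.
\end{proof}

\begin{proof}[Proof of Parts A and B of Corollary \ref{cor}]
If $\T(M)=\dim H_*(\widetilde M)$ for some field, then $M$ is standard by Proposition \ref{ineq} and Theorem \ref{main}.A. Part A follows from the computation just made. For odd-dimensional quadrics and Veronese manifolds, $\widetilde M$ is the Stiefel manifold $V_2(\R^{m+2})$ or $\R P^{2m+1}$. Their mod $2$ Betti sums are $4$ and $2m+2$, which proves Part B.
\end{proof}

\section{Total Curvature and the Polar Degrees}\label{polar}

For $v\in\nu_pM$, let $A_v$ be the complex symmetric matrix $\langle\II(e_i,e_j),v\rangle$ in a unitary basis of $T_pM$. When $|v|=1$, its singular values are $\kappa_1,\dots,\kappa_m$. Let $v$ be a standard complex Gaussian vector in $\nu_pM$, and let $t$ be an independent random variable with density $e^{-t}$ on $(0,\infty)$. In this section $\E$ denotes expectation over $t$ and $v$.

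The following is a form of the formula of Douglas, Shiffman and Zelditch \cite{DSZ} for the expected number of critical points of a random holomorphic section. It provides the intrinsic expression for $\T(M)$ sought in \cite{Ho}.

\begin{proposition}\label{gauss}
We have
\begin{equation}\label{gaussf}
\T(M)=\frac2{\pi^m}\int_M\E\,\big|\det(tI-A_v^*A_v)\big|\,dVol.
\end{equation}
The matrix $A_v$ is a circularly symmetric complex Gaussian whose law depends only on the curvature tensor of $M$:
\[
\E\big[A_{ik}\overline{A_{jl}}\big]=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}-R_{i\bar jk\bar l},
\]
where $R_{1\bar11\bar1}$ is half the holomorphic sectional curvature of $e_1$.
\end{proposition}

\begin{proof}
Write $t=|\zeta|^2$ with $\zeta$ a standard complex Gaussian, and use polar coordinates $|\zeta|=\rho\cos r$, $|v|=\rho\sin r$. The expectation at $p$ becomes the integral in (\ref{def}) over $\nu^1_pM\times(0,\pi/2)$, multiplied by
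\[
\frac{2\pi}{\pi^{N-m+1}}\int_0^\infty\rho^{2N+1}e^{-\rho^2}d\rho=\frac{N!}{\pi^{N-m}}.
\]
This gives (\ref{gaussf}). The covariance is $\langle\II(e_i,e_k),\II(e_j,e_l)\rangle$, so the last assertion is the Gauss equation.
\end{proof}

The conormal manifold $\mathcal N$ consists of the pairs formed by a point of $M$ and a hyperplane tangent to $M$ there. It has dimension $N-1$. Let $\alpha$ and $\beta$ be the pull-backs of the Fubini-Study forms of $\C P^N$ and its dual, normalized to represent the hyperplane classes. The polar degrees are
\[
\delta_i=\int_{\mathcal N}\alpha^{m-i}\beta^{N-1-m+i}\geq0,\qquad0\leq i\leq m.
\]
In particular $\delta_0=L^m$ and $\delta_1=(K_M+(m+1)L)\cdot L^{m-1}$.

\begin{lemma}\label{polarlem}
Let $\sigma_i$ denote the $i$-th elementary symmetric function of the eigenvalues. Then
\[
\delta_i=\frac{(m-i)!}{\pi^m}\int_M\E\,\sigma_i(A_v^*A_v)\,dVol.
\]
\end{lemma}

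\begin{proof}
Put $c=N-m$. Identify $\mathcal N$ with the bundle of complex normal lines, and split its tangent spaces by the normal connection. At a normal line with unit vector $\xi$, let $\omega_1,\dots,\omega_m$ be the area forms of the complex lines in $T_pM$ spanned by principal vectors of $\xi$. Let $\omega'$ be the K\"ahler form of the fibre $\C P^{c-1}$. The Weingarten equation gives
\[
\pi\alpha=\sum\omega_j,\qquad\pi\beta=\sum\kappa_j^2\omega_j+\omega'.
\]
Hence
\[
\alpha^{m-i}\beta^{c-1+i}=\pi^{-(N-1)}(m-i)!\,(c-1+i)!\,\sigma_i(A_\xi^*A_\xi)\,dVol_{\mathcal N}.
\]
The fibre has volume $\pi^{c-1}/(c-1)!$, and $\E|v|^{2i}=(c-1+i)!/(c-1)!$. Integrating over the fibre gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
\textbf{A.} We have $|\det(tI-A_v^*A_v)|\leq\sum_it^{m-i}\sigma_i(A_v^*A_v)$ and $\E\,t^k=k!$. So (\ref{gaussf}) and Lemma \ref{polarlem} give $\T\leq2\Delta$.

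For the other inequalities, let $P(z)=\sum_{i=0}^m(-1)^i\delta_iz^{m+1-i}$. If $\re s\geq0$, then $\E[t^ke^{-st}]=k!\,(1+s)^{-k-1}$, so
\[
P\Big(\frac1{1+s}\Big)=\frac1{\pi^m}\int_M\E\big[e^{-st}\det(tI-A_v^*A_v)\big]\,dVol.
\]
Since $|e^{-st}|\leq1$, it follows that $|P|\leq\T/2$ on the disc $|2z-1|\leq1$. Apply the maximum principle to $P(z)/(2z-1)^{m+1}$ outside this disc. We obtain
\[
|P(z)|\leq\tfrac12\T\,|2z-1|^{m+1}\qquad\text{for }|2z-1|\geq1.
\]
Letting $z\to\infty$ gives $\delta_0\leq2^m\T$. Taking $z=-1$ gives $\Delta\leq3^{m+1}\T/2$.

\textbf{B.} By Part A, $L^m$ and $K_M\cdot L^{m-1}$ are bounded. Polarized manifolds of fixed dimension for which these two numbers are bounded form finitely many deformation types \cite{KM}.

\textbf{C.} Consider the orbit of $\mathcal N$ under the diagonal torus, in the Chow variety of $\C P^N\times(\C P^N)^*$. By Borel's fixed point theorem, its closure contains a fixed cycle. Let the conormal varieties of $M_j=g_jM$ converge to this cycle.

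A limit of conormal varieties is a sum of conormal varieties \cite{Kl}, and the irreducible torus-invariant subvarieties of $\C P^N$ are the coordinate subspaces. So the limit is $\sum a_\Lambda\mathcal N(\Lambda)$, where $\Lambda$ runs over coordinate subspaces of $V$ and the $a_\Lambda$ are nonnegative integers. The polar degrees of a linear space add up to $1$, so $\sum a_\Lambda=\Delta(M)$.

For $[q]\notin M_j$, the critical points of $g_q$ on $M_j$ are the solutions of $x+y=q$, where $x\neq0$ lies on the cone over $M_j$ and $y\neq0$ is normal to the cone at $x$. These pairs $(x,y)$ form complex submanifolds of $V\times\overline V$, which converge as cycles to $\sum a_\Lambda(\Lambda\times\Lambda^\perp)$.

Suppose $q$ has no zero coordinate. Then the real affine space $x+y=q$ meets each $\Lambda\times\Lambda^\perp$ transversely in one point, and that point lies on no other component. For large $j$, the local intersection number near it is $\pm a_\Lambda$. If $q$ is general for every $M_j$, all the intersections are transverse, so $\liminf n_j(q)\geq\Delta(M)$. Fatou's lemma and (\ref{avg}) give $\liminf\T(M_j)\geq2\Delta(M)$. The opposite inequality is in Part A.
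\end{proof}

\section{Complex Projective Manifolds with Nearly Minimal Total Curvature}\label{gap}

We will deduce Theorem \ref{main}.B from a compactness theorem.

\begin{theorem}\label{compact}
Let $M_j$ be immersed $m$-dimensional manifolds in $\C P^N$, of bounded degree, with $\T(M_j)-2b_\F(M_j)\to0$. Then a subsequence consists of embedded manifolds and converges smoothly to a standard manifold.
\end{theorem}

We use the following facts about effective algebraic cycles; see \cite{Ch}. A sequence of bounded degree has a convergent subsequence. The dilations of a cycle $X$ about a point $p$ converge to the tangent cone $C_pX$, whose multiplicity at $0$ is that of $X$ at $p$. A point has multiplicity one exactly when $X$ is smooth and reduced there. Near such a point, cycles converging to $X$ are eventually single graphs, and they converge smoothly.

We first show that most standard cones cannot be limits of smooth varieties.

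\begin{lemma}\label{rigid}
Let $C\subset\C^n$ be the cone over a standard manifold $Y$ of one of the types (3)--(7). Then $C$, with multiplicity one, is not a limit of the affine parts of projective cycles of bounded degree whose supports have smooth normalizations.
\end{lemma}

\begin{proof}
The manifold $Y$ is projectively normal and has dimension at least $2$, and $H^1(Y,\mathcal O(k))=0$ for all $k$. By Schlessinger's criterion \cite{Sc}, every flat deformation of the singularity $(C,0)$ is trivial provided that $H^1(Y,T_Y(k))=0$ for all $k$.

We check this vanishing with Bott's theorem \cite{Bo}. On projective spaces of dimension at least $2$, the only nonzero group $H^1(T(k))$ is $H^1(\C P^2,T(-3))$. This settles case (3), where only even twists occur. With the K\"unneth formula it also settles case (4), since $b\geq2$.

In cases (5)--(7), $Y=G/P$ is defined by a simple root $\alpha$ of a simply laced group. The bundle $T_Y(k)$ is irreducible, with highest weight $\lambda=\theta+k\omega_\alpha$, where $\theta$ is the highest root. If $H^1\neq0$, then $\lambda+l\alpha$ is dominant for some $l\geq1$. This requires $\langle\theta,\gamma^\vee\rangle\geq1$ for every simple root $\gamma$ adjacent to $\alpha$. In all three cases the root $\alpha_3$, in Bourbaki's numbering, is adjacent to $\alpha$ and orthogonal to $\theta$. So $H^1=0$.

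Now suppose that $C$ is such a limit. Having a support with smooth normalization is a constructible condition on the Chow variety. So there is a family of cycles over a smooth pointed curve, whose general member satisfies this condition and whose special member has affine part $C$. Normalize the total space of the family of supports. The result is flat over the curve, and its general fibre is normal, hence smooth.

The special fibre is a Cartier divisor in a normal variety, so it has no embedded components. Since $C$ has multiplicity one, the affine part of this fibre is generically reduced, hence reduced, and it is finite and birational over $C$. As $C$ is normal, the two are isomorphic. We have found a flat deformation of $(C,0)$ with smooth general fibre, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Let $\widehat M_j$ be the cone over $M_j$ with its vertex removed, an immersed submanifold of $V\setminus0$. After passing to a subsequence, the cones converge to a conical cycle $X_0$. The main task is to show that every nonzero point of $X_0$ has multiplicity one. We use Federer's method of dimension reduction.

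\emph{Step 1: blow-ups.} Let $r<|q|$. A line through $0$ meets the closed ball $\overline B(q,r)$ in a disc, a point or the empty set. Hence $\widehat M_j\cap\overline B(q,r)$ is homotopy equivalent to the sublevel set $\{g_q\leq-\log(|q|^2-r^2)\}$ of $M_j$, compatibly with inclusions. By Proposition \ref{ineq}, the measure of the non-perfect points in any bounded subset of $V$ tends to zero.

Call a cycle $X$ a \emph{blow-up} if, along a subsequence, it is the limit of $Z_j=\lambda_j(\widehat M_j-p_j)$, for some $\lambda_j>0$ and $p_j\in V$ such that:
\begin{itemize}
\item the vertices $-\lambda_jp_j$ tend to infinity;
\item in any bounded set, the images of the non-perfect points have measure tending to zero.
\end{itemize}
Every blow-up has the following property.

\begin{itemize}
\item[$(*)$] For every $q\in V$ and $R>0$ there are $q_j\to q$ such that, for large $j$ and $0<r<r'\leq R$, the set $Z_j\cap\overline B(q_j,r)$ is connected or empty, and its homology injects into that of $Z_j\cap\overline B(q_j,r')$.
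\end{itemize}

Dilating sufficiently slowly, we see that $C_pX_0$ is a blow-up for each $p\neq0$ in $X_0$. In the same way, every tangent cone of a blow-up is a blow-up.

Suppose that some $p\neq0$ has multiplicity at least $2$ in $X_0$. Then $C_pX_0$ is a conical blow-up, of multiplicity at least $2$ at the origin, and invariant under translation by $\C p$. Among all conical blow-ups of multiplicity at least $2$, choose one, $X=\lim Z_j$, which is invariant under a complex subspace $S$ of the largest possible dimension. Then $\dim S\geq1$ and $X=S\times C$, where $C$ is a conical cycle in $S^\perp$. Let $c=\dim C$.

The tangent cone of $X$ at a nonzero point $x\in C$ is invariant under $S+\C x$. By the choice of $X$, every such $x$ has multiplicity one. Thus $Z_j\to X$ smoothly, with one sheet, on compact subsets of $V\setminus S$.

\emph{Step 2: $c\neq0$.} Otherwise $X=\nu S$ with $\nu\geq2$. Near the origin, orthogonal projection makes $Z_j$ a $\nu$-sheeted branched cover of a ball in $S$. Its ramification locus is the rescaled cone over a divisor in $|K_{M_j}+(m+1)L|$. This divisor has degree $\delta_1(M_j)$, which is bounded because $\deg M_j$ is: a generic projection to a hypersurface gives $\delta_1\leq d(d-1)$ with $d=\deg M_j$.

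So the branch locus lies in the zero set of a polynomial of bounded degree. Normalize these polynomials to have coefficient vectors of norm one, and pass to a convergent subsequence. We obtain a smaller ball in $S$ which avoids the branch loci for all large $j$. Over it, $Z_j$ has $\nu$ separate sheets, all converging to $S$. A small ball around a point $q_j$ near its center then meets $Z_j$ in a disconnected set, contrary to $(*)$.

\emph{Step 3: $C$ is a standard cone.} We now know that $C$ is the reduced cone over a compact complex submanifold $Y\subset P(S^\perp)$ of dimension $c-1$. Let $q\in S^\perp$ be general for $Y$, and let $r<r'<|q|$. The ball $\overline B(q,r')$ is disjoint from $S$, and $X\cap\overline B(q,r)$ deformation retracts onto $C\cap\overline B(q,r)$.

For all but finitely many values of $r$ and $r'$, the two spheres about $q$ are transverse to $X$. Smooth convergence then identifies the inclusion
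\[
X\cap\overline B(q,r)\subset X\cap\overline B(q,r')
\]
with the corresponding inclusion for $Z_j$ and $q_j$, for large $j$. By $(*)$, the sublevel sets of $g_q$ on $Y$ are connected and their inclusions are injective on homology.

It follows that $Y$ is connected. If $c=1$, then $Y$ is a point and $X$ is a reduced linear space, which is excluded. So $c\geq2$, and every general $q$ is perfect for $Y$. By Theorem \ref{main}.A, $Y$ is standard. It is not linear, again because $X$ has multiplicity at least $2$.

\emph{Step 4: slicing.} Choose general affine subspaces $A_j\to S^\perp$ of the same dimension as $S^\perp$, and identify them with $S^\perp$ by orthogonal projection. Then $C_j=Z_j\cap A_j$ converges to $C$ as a cycle, and smoothly away from the origin.

Since $\dim S\geq1$, the subspace $A_j$ misses the vertex of $Z_j$. So $C_j$ is an affine part of a general linear section of $M_j$. By Bertini's theorem this section is an immersed compact manifold, and its image has smooth normalization. Lemma \ref{rigid} now shows that $Y$ is a quadric.

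\emph{Step 5: the quadric.} Write $C=\{Q=0\}\subset W$, where $W$ is the span of $C$ and $\dim W=c+1$. Let $F_j$ be the part of $C_j$ in the product of the ball of radius $3$ in $W$ and the unit ball in the orthogonal complement of $W$ in $S^\perp$. For large $j$, projection to $W$ is a finite map from $F_j$ onto a hypersurface $\{h_j=0\}$, and it is an isomorphism outside a small ball. The same holds over a larger ball in $W$, and the Weierstrass polynomials $h_j$ converge uniformly to $Q$.

This hypersurface has isolated singularities and dimension $c\geq2$, so it is normal. It is therefore isomorphic to the manifold $F_j$. Thus $F_j$ is a Milnor fibre of the nondegenerate quadratic form $Q$. It is homotopy equivalent to $S^c$, and $H_{c-1}(F_j)=0$.

Take a general unit vector $q\in W$, and $r<1$ close to $1$. Then
\[
C\cap\overline B(q,r)\simeq Y\setminus q^\perp\simeq S^{c-1}.
\]
By smooth convergence, $H_{c-1}(Z_j\cap\overline B(q_j,r))\cong\F$ for large $j$, and a generator is carried by $C_j\cap\overline B(q_j,r)$. This set lies in $F_j$, and $F_j\subset Z_j\cap\overline B(q_j,6)$. So the generator vanishes in the larger ball, contrary to $(*)$.

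\emph{Step 6: conclusion.} We have shown that $X_0$ is the reduced cone over an embedded manifold $M_0$. For large $j$, $M_j$ is a single graph over $M_0$, and $M_j\to M_0$ smoothly. In particular $M_0$ is connected and $M_j$ is embedded. Moreover $\T(M_j)\to\T(M_0)$, and a hyperplane transverse to $M_0$ shows that $b_\F(M_j)=b_\F(M_0)$ for large $j$. Hence $\T(M_0)=2b_\F(M_0)$, and $M_0$ is standard by Theorem \ref{main}.A.
\end{proof}

\begin{proof}[Proof of Part B of Theorem \ref{main}]
Suppose the statement fails. Then there is a sequence $M_j$ with $b_\F(M_j)\leq B$ and $\T(M_j)-2b_\F(M_j)\to0$, none of which is embedded and projectively equivalent to a standard manifold. The degrees are bounded by Theorem \ref{degree}.A. An irreducible $m$-fold of degree $d$ spans a space of dimension at most $d+m-1$, so we may place all the $M_j$ in one $\C P^N$.

By Theorem \ref{compact}, a subsequence is embedded and converges smoothly to a standard manifold $M_0$. Bott's theorem gives $H^1(M_0,T_{M_0})=0$. By Kuranishi's theorem, for large $j$ there is a biholomorphism $M_0\to M_j$ isotopic to the graph map. It identifies the hyperplane bundles, since line bundles on $M_0$ are determined by their Chern classes.

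For large $j$, the span of $M_j$ has dimension at least that of the span of $M_0$, and $M_0$ is embedded by the complete linear system $|L|$. So $M_j$ is also embedded by $|L|$, and is projectively equivalent to $M_0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Part C of Corollary \ref{cor}]
Let $B=\beta_{m-1}+2\beta_m+\beta_{m+1}$, which does not depend on the immersion, and let $\epsilon(M)=\min(1,\epsilon(m,B,\R))$. Suppose $\T(M)<B+\epsilon(M)$. Proposition \ref{ineq} gives $B\leq2b_\R(M)\leq\T(M)<B+1$. Hence $b_\R(M)\leq B$ and $\T(M)<2b_\R(M)+\epsilon(M)$, so Theorem \ref{main}.B applies.
\end{proof}

\section{Total Curvature and Projective Hypersurfaces}\label{hyp}

Hoisington showed that the degree of a smooth plane curve can be recovered from its total curvature \cite[Proposition 1.6]{Ho}. The same is true of hypersurfaces in every dimension.

\begin{proposition}
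If $M\subset\C P^{m+1}$ is a smooth hypersurface of degree $d$, then
\[
(d-1)^{m+1}+1\leq\frac{\T(M)}2\leq d\sum_{i=0}^m(d-1)^i\leq d^{m+1}.
\]
In particular, $d=\big\lceil(\T(M)/2)^{1/(m+1)}\big\rceil$. The lower bound is attained only by hyperplanes and standard quadrics. For each $m$ and $d\geq3$ it cannot be approached. The first upper bound is the supremum of $\T/2$ on the projective equivalence class of $M$.
\end{proposition}

\begin{proof}
The affine hypersurface $M\setminus H$ is homotopy equivalent to a wedge of $(d-1)^{m+1}$ spheres, and $\delta_i=d(d-1)^i$. Apply Theorems \ref{main} and \ref{degree}.
\end{proof}

For $m=1$ these are Hoisington's bounds $2d^2-4d+4\leq\T\leq2d^2$. So the upper endpoint of his interval is exact for every $d$, and the lower endpoint is exact only for $d\leq2$.

The next example shows that the proof of Proposition \ref{key} has to use homology of higher degree. Connectedness of the sublevel sets would not be enough.

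\begin{example}
Let $m\geq2$ and $0<a<1$, and let $M$ be the quadric defined by $Q=az_0^2+z_1^2+\dots+z_{m+1}^2$. It is not standard. A critical point $x$ of $|x-q|^2$ on the cone over $M$ is a critical point on $V$ of $|x-q|^2+\re(\mu Q(x))$, for some multiplier $\mu\in\C$.

If $|\mu|<1$, this function is strictly convex, so $x$ is the unique nearest point to $q$. If $|\mu|\geq1$, its Hessian is nonpositive on a real subspace of dimension $m+1$. This subspace meets the tangent space of the cone in dimension at least $m-1$. So for general $q$, the function $g_q$ has exactly one critical point of index less than $m-1$. Nevertheless $\T(M)>4=2b_\F(M)$ by Theorem \ref{main}.A.
\end{example}

Two questions are left open. The constant in Theorem \ref{main}.B comes from a compactness argument and is not explicit, and we do not know whether it can be chosen independently of $B$. Also, our classification concerns manifolds only. The varieties of matrices of bounded rank, for which the Eckart-Young theorem describes all critical points of the distance, suggest that the corresponding list of singular varieties is longer.

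\end{document}
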